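\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}{\mathord{\wedge}}
\newcommand{\dn}{\mathord{\vee}}
\newcommand{\fu}{\mathord{\bullet}}
\newcommand{\emp}{\mathord{\circ}}

\begin{document}
\title{Knuth Relations and Strands in Domino Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Pietraho has shown that three families of Knuth-type operators connect any two signed permutations whose left domino tableaux of rank $r$ differ by moving through non-core open cycles. We give a short proof, uniform in $r$, by recording a tableau as a planar diagram in which these cycles become cups.
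\end{abstract}
\maketitle

\section{Introduction}

D.~Garfinkle described the equal parameter cells of the Weyl group $W_n$ of type $B_n$ by means of domino tableaux \cite{g1,g2,g3}. Domino insertion attaches two tableaux to each element of $W_n$, and a cell is obtained by fixing one of them up to moving through open cycles. An essential step is to show that the wall-crossing operators connect all the elements of such a set. C.~Bonnaf\'e, M.~Geck, L.~Iancu, and T.~Lam have conjectured that tableaux of rank $r$ describe the cells in the same way when the ratio of the parameters is $r+1$ \cite{bgil}. For this setting, T.~Pietraho defined a family of operators $\Lambda^{r+1}$, recalled in Section \ref{sec:knuth}, and proved the following.

\begin{theorem*}[\cite{p:knuth}]
Let $r\geq 0$ and $w,v\in W_n$. If the rank $r$ left domino tableaux of $w$ and $v$ differ by moving through a set of non-core open cycles, then some sequence of operators in $\Lambda^{r+1}$ sends $w$ to $v$.
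\end{theorem*}

The case $r=0$ is Garfinkle's, and the case $r\geq n-1$ is due to Bonnaf\'e and Iancu \cite{bi}. The proof in \cite{p:knuth} draws on both of these, on the theory of extended cycles, and on a comparison of ranks $r$ and $r+1$ \cite{p:equiv}. It passes to tableaux of a special shape and ends with two analyses of domino positions, in eight and twelve cases. Independently, M.~Ta\c{s}k{\i}n found five families of relations which generate equality of left tableaux, and extended them to account for open cycles \cite{taskin}. Bonnaf\'e applied these results to Kazhdan--Lusztig cells in \cite{bonnafe}.

Our aim is a simpler proof. We write partitions as sequences of zeros and ones, so that a tableau becomes a diagram of non-crossing strands. Moving through a non-core open cycle flips one strand, and compatibility with insertion becomes a local statement with three cases. The rest comes from one observation on three consecutive letters of a word. The only imported results are four basic ones: insertion is a bijection, it records descents, ordinary Knuth relations preserve the left tableau, and moving through a cycle produces a tableau. The converse of the theorem is a separate result of \cite{p:knuth}, which we neither use nor reprove.

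Several of the ideas have earlier sources. Induction on the position of the last domino is the strategy of \cite{g3,p:knuth,taskin}, and is familiar from dual equivalence \cite{haiman}. Proposition \ref{prop:flip} is a form of the compatibility results in \cite{g2}(2.3), and troublesome shapes with three removable dominos already occur in \cite{taskin}. M.~van Leeuwen used edge sequences to study moving through \cite{vl:edge}, and the non-crossing pairing defined by open cycles is related to Lusztig's symbols in \cite{p:constr}. The diagrams we use are those of J.~Brundan and C.~Stroppel \cite{bs}; see also \cite{lm} for the underlying combinatorics of symbols.

Sections \ref{sec:prelim} and \ref{sec:knuth} fix notation and state the imported results. Section \ref{sec:strands} introduces strands. In Section \ref{sec:main} we deduce the theorem from two propositions, which are proved in Section \ref{sec:tech}.

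\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Robinson-Schensted Algorithms}
Fix $r\geq 0$ and put $s=r+1$. A \emph{word} is a sequence $w=(w(1)\ldots w(n))$ of non-zero integers with distinct absolute values. The elements of $W_n$ are the words whose absolute values are $1,\ldots,n$. A \emph{tableau} is a chain of partitions $\lambda^0\subset\cdots\subset\lambda^n$ which starts at the \emph{core} $(r,r-1,\ldots,1)$ and grows by one domino at a time. Its dominos carry increasing positive labels, and its \emph{shape} is $\lambda^n$.

To insert a letter $\pm k$ into a tableau, keep the dominos with labels less than $k$. Add a domino labeled $k$ to them, horizontally in the first row if the sign is $+$, and vertically in the first column if it is $-$. Then restore the remaining dominos in increasing order. Suppose that the next one occupied $\beta/\nu$ in the old chain, and that $\alpha\supset\nu$ is the shape built so far. Its new position $\rho/\alpha$ is found as follows.
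\begin{enumerate}
\item If $\alpha\neq\beta$, then $\rho=\alpha\cup\beta$, except that when $\alpha/\nu$ and $\beta/\nu$ share a square, their union is completed to a $2\times2$ block.
\item If $\alpha=\beta$, a horizontal domino moves to the end of the next row, and a vertical one to the end of the next column.
\end{enumerate}
Inserting the letters of $w$ in turn produces the left tableau $T_1(w)$. The successive shapes form the right tableau $T_2(w)$.

\begin{fact}[\cite{g1,vl:rs}; see also {\cite[\S3.1]{lam}}]
The map $w\mapsto(T_1(w),T_2(w))$ is a bijection from $W_n$ to the same-shape pairs of tableaux with labels $1,\ldots,n$.
\end{fact}

\subsection{Cycles}
The square in row $j$ and column $l$ is \emph{variable} if $j+l\equiv r \pmod 2$, and \emph{fixed} otherwise. To the domino $D(k)$ with label $k$ in a tableau $T$, Garfinkle associates a different domino $D'(k)$ with the same fixed square. We will not need the formula for it. The \emph{cycles} of $T$ are the classes of the equivalence relation on labels generated by the condition $D(k)\cap D'(l)\neq\emptyset$. For a set $U$ of cycles, $MT(T,U)$ is formed by replacing $D(k)$ with $D'(k)$ for all labels $k$ in these cycles.

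\begin{fact}[\cite{g1}(1.5.27); see {\cite[\S2]{p:equiv}} for arbitrary rank]\label{fact:mt}
If $c$ is a cycle of $T$, then $MT(T,c)$ is again a tableau, except that its core may have gained a square.
\end{fact}

The cycle $c$ is \emph{non-core open} if moving through it preserves the core and changes the shape.

\subsection{Edge Sequences}\label{sec:edge}
We identify a partition $\lambda$ with the sequence $(x_q)_{q\in\mathbb Z}$ in which $x_q=1$ if $q=\lambda_j-j+r+3$ for some $j\geq1$, and $x_q=0$ otherwise. The pair $x_{2i}x_{2i+1}$ is called \emph{site} $i$, and we abbreviate
$$\fu=11,\qquad \emp=00,\qquad \up=10,\qquad \dn=01.$$
Sites of the last two kinds are \emph{single}. We usually omit the infinite runs of $\fu$ on the left and $\emp$ on the right. The core is then $\up^s$, on the sites $1,\ldots,s$.

Adding the square in row $j$ and column $l$ moves a $1$ from position $l-j+r+2$ to the next position. This move stays within a site exactly when the square is variable. Adding a domino changes $x_{p-1}x_px_{p+1}$ from $1\epsilon0$ to $0\epsilon1$ for some $p$. The domino is horizontal if $\epsilon=0$ and vertical if $\epsilon=1$. We call $p$ its \emph{center}, and name dominos by their centers. The centers of two removable dominos cannot differ by $2$, so the two removals change disjoint pairs of positions and can be performed in either order. The same is true of two addable dominos.

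A domino carries a $1$ from some site $i$ to site $i+1$, and we say that it is \emph{at} $i$. The index $i$ and the diagonal of its fixed square determine each other. The possible changes to these two sites are
\begin{equation}\label{eq:table}
y\,\emp\to\emp\,y,\qquad \fu\,y\to y\,\fu,\qquad \fu\,\emp\to y\,\bar y,\qquad y\,\bar y\to\emp\,\fu,
\end{equation}
where $\{y,\bar y\}=\{\up,\dn\}$. Dominos of the first kind are horizontal, and those of the second kind are vertical.

In this notation the two insertion rules read as follows.
\begin{enumerate}
\item If $\alpha\neq\beta$, then $\alpha+\beta=\nu+\rho$ as sequences.
\item If $\alpha=\beta$, then $\alpha/\nu$ and $\rho/\alpha$ are either the horizontal dominos at the right and left ends of a maximal run of zeros in $\alpha$, or the vertical dominos at the left and right ends of a maximal run of ones.
\end{enumerate}
The domino of the inserted letter itself lies at the end of an infinite run.

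We can therefore undo an insertion. Given $T=(\lambda^0,\ldots,\lambda^n)$ and a removable domino $p$ of $\lambda^n$, append to the chain the partition obtained by removing $p$. The resulting sequence has one peak $(\alpha,\rho,\beta)$. Replace it by $(\alpha,\nu,\beta)$, which moves the peak one step back, and repeat. At some peak $\rho=\lambda^k$, the second rule meets an infinite run. We then replace $(\alpha,\rho,\alpha)$ by $(\alpha)$ and eject the $k$th label, with sign $+$ for a run of zeros and $-$ for a run of ones. This yields a tableau $T'$ and a letter $z$, the result of \emph{reverse insertion from $p$}. The words with left tableau $T$ whose right tableau ends with $p$ are exactly the words $uz$ with $T_1(u)=T'$.

\section{Knuth Relations}\label{sec:knuth}

The family $\Lambda^{r+1}$ of \cite{p:knuth} consists of the following operators.
\begin{itemize}
\item The Knuth relations. If $w(k+1)$ is larger than both $w(k)$ and $w(k+2)$, or smaller than both, exchange the largest and the smallest of these three letters.
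\item The operators $T^k_{I\!N}$ for $k\leq r+1$. If $w(k)$ and $w(k+1)$ have opposite signs, exchange them.
\item The operator $T^{r+1}_{SC}$. If $|w(1)|>\cdots>|w(r+2)|$, change the sign of $w(1)$.
\end{itemize}
These are involutions of their domains. We write $w\sim v$, and call the words \emph{equivalent}, if a sequence of them sends $w$ to $v$. Note that $u\sim\tilde u$ implies $uz\sim\tilde uz$.

\begin{fact}[{\cite[Proposition 3.10]{bgil}}, {\cite[Proposition 2.25]{taskin}}]\label{fact:knuth}
The Knuth relations preserve $T_1(w)$.
\end{fact}

\begin{fact}[{\cite[Lemma 9]{lam}}]\label{fact:descent}
We have $w(k)<w(k+1)$ if and only if the $k$th domino of $T_2(w)$ lies to the left of the next one, that is, has the smaller center.
\end{fact}

\section{Cycles as Strands}\label{sec:strands}

A \emph{walk} is a finite sequence of partitions in which each step adds or removes a domino. Two walks are \emph{parallel} if, at every time, each site contains the same number of ones in both.

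We draw a walk as a graph with a vertex for each single site at each time. For a step at $i$, exactly two single sites appear on the two sides of the relevant rule in \eqref{eq:table}, and we join them by an edge. Every other single site is joined to the same site at the next time. The components of this graph are its \emph{strands}. They do not cross, and each is either a loop or a path whose ends lie at the initial or final time. Parallel walks have the same graph.

To \emph{flip} a vertex is to exchange $\up$ and $\dn$ there. By \eqref{eq:table}, flipping a set of vertices produces a walk if and only if that set is a union of strands. Thus the walks parallel to a given one are exactly those obtained from it by flipping strands.

An edge joins equal symbols if its ends lie at different times, and opposite symbols otherwise. So a path with both ends at the same time has opposite symbols at its ends. In a walk starting at the core, there are consequently $s$ \emph{rays}, which run from the core to a $\up$ at the final time. The other paths are \emph{cups}, each joining a $\up$ to a $\dn$ at the final time. No ray ends between the two ends of a cup.

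\begin{definition}
For walks starting at the core, write $\gamma\approx\tilde\gamma$ if $\tilde\gamma$ is obtained from $\gamma$ by flipping a set of cups. For tableaux we also require the labels to agree.
\end{definition}

\begin{example}
Let $r=0$. The tableau of shape $(2,2)$ with two horizontal dominos is the walk $\fu\up\emp\to\fu\emp\up\to\up\dn\up$ on the sites $0,1,2$. It has one ray and one cup. Flipping the cup turns the second domino vertical and gives the shape $\dn\up\up=(2,1,1)$.
\end{example}

\begin{lemma}\label{lem:cycles}
If $U$ is a set of non-core open cycles of $T$, then $MT(T,U)\approx T$.
\end{lemma}

\begin{proof}
Tableaux with the same labels are parallel exactly when corresponding dominos have the same fixed square. Give the edge coming from \eqref{eq:table} in each step the label of that step's domino. A domino is determined by its fixed square together with the rule it applies in \eqref{eq:table}. Hence it moves exactly when its edge is flipped, and its new position does not depend on what else is flipped. It therefore suffices to treat a single cycle $c$.

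By Fact \ref{fact:mt}, $MT(T,c)$ is a tableau parallel to $T$. It arises by flipping a set $Z$ of cups and loops, and $c$ is the set of labels on these strands. Every cup or loop carries a label. Suppose that $Z$ is a disjoint union of non-empty sets $Z_1$ and $Z_2$, with label sets $c_1$ and $c_2$. Flipping only $Z_1$ gives a tableau, so $D'(k)\cap D(l)=\emptyset$ for $k\in c_1$ and $l\in c_2$. Flipping only $Z_2$ shows that $D(k)\cap D'(l)=\emptyset$ as well. This is impossible because $c$ is a single cycle. So $Z$ is one strand, and it is a cup because the shape changes.
\end{proof}

\section{Generators of Combinatorial Cells}\label{sec:main}

In view of Lemma \ref{lem:cycles}, the theorem of the introduction follows from this one.

\begin{theorem}\label{thm:main}
If $T_1(w)\approx T_1(v)$, then $w\sim v$.
\end{theorem}

We argue by induction on the length $n$, the case $n=0$ being trivial. From now on, assume the theorem for words of length $n-1$. Let $T$ have $n$ dominos and let $p$ be a removable domino of its shape. If reverse insertion from $p$ yields $T'$ and $z$, then all words $uz$ with $T_1(u)=T'$ are equivalent. Denote their equivalence class by $[T,p]$. Every word with left tableau $T$ lies in one of these classes.

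Two propositions compare the classes. We postpone their proofs to Section \ref{sec:tech}.

\begin{proposition}\label{prop:flip}
Let $T\approx\tilde T$, and let $p$ and $\tilde p$ be removable dominos of their shapes, both at $i$. Assume that sites $i$ and $i+1$ are not the two ends of a cup which is flipped in passing from $T$ to $\tilde T$. Then $[T,p]=[\tilde T,\tilde p]$.
\end{proposition}

\begin{definition}
A shape is \emph{small} if it is $\up^k\fu\up^l\emp\up^j$ or $\up^k\dn\up^j$ with $j,k,l\geq0$. It is \emph{exceptional} if it is $\dn^k\up\dn\up^j$ or $\up^j\dn\up\dn^k$ with $j,k\geq1$. A tableau is called small or exceptional if its shape is.
\end{definition}

\begin{proposition}\label{prop:shapes}
If $T$ is neither small nor exceptional, then $[T,p]$ does not depend on $p$.
\end{proposition}

Flipping cups preserves smallness. Small shapes are the only ones for which we use $T^k_{I\!N}$ and $T^{r+1}_{SC}$ directly.

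\begin{lemma}\label{lem:small}
If $T_1(w)\approx T_1(v)$ and these tableaux are small, then $w\sim v$.
\end{lemma}

\begin{proof}
Removing $j+k$ dominos from $\up^k\fu\up^l\emp\up^j$ leaves $\fu\up^{j+k+l}\emp$, which must be the core. Removing one domino from a small shape of the second type leaves one of the first type. So $n\leq r+2$, and the displayed symbols occupy the sites $0,\ldots,s+1$. In particular, the first row and the first column have length at most $r+3$.

Insertion never shrinks the shape formed by the dominos with labels below a given bound. If a positive letter of $w$ were followed later by a larger one, each would extend the first row by two, giving it length at least $r+4$. So the positive letters of $w$ decrease. Using the first column, we see likewise that the negative letters decrease in absolute value.

Let $u$ be the subword of $w$ formed by the $\min(n,s)$ letters of least absolute value. Then $T_1(u)$ consists of the first $\min(n,s)$ dominos of $T_1(w)$. As $u$ is inserted, each positive letter enters the first row and pushes every horizontal domino down one row. Each negative letter does the same with columns and vertical dominos. The two families never meet, because dominos attached to the core in rows $1,\ldots,j$ and in columns $1,\ldots,k$ are disjoint when $j+k\leq s$. Hence the directions of the dominos of $T_1(u)$ give the signs of the letters of $u$.

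Every shape in the chain $T_1(u)$ has the form $\up^k\fu\up^l\emp\up^j$ with exactly $s$ single sites. All these vertices lie on rays, so $T_1(v)$ also begins with $T_1(u)$. The previous two paragraphs apply equally to $v$. Thus $w$ and $v$ have the same letters, except perhaps for the sign of the one of largest absolute value when $n=r+2$. The operators $T^k_{I\!N}$ sort both words into decreasing order of absolute value. The sorted words are equal or differ by $T^{r+1}_{SC}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal C$ be the $\approx$-class of $T_1(w)$. By Lemma \ref{lem:small}, we may assume that its tableaux are not small. We must show that the classes $[T,p]$ with $T\in\mathcal C$ all coincide. When $T$ is not exceptional, Proposition \ref{prop:shapes} allows us to write $[T]$ for $[T,p]$. The number of ones in each site is the same for all shapes in $\mathcal C$.

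\smallskip
{\it Case 1.} Some site $i$ contains fewer ones than site $i+1$. Then no $T\in\mathcal C$ is exceptional, and each has a removable domino at $i$ by \eqref{eq:table}. The two sites are not both single, so Proposition \ref{prop:flip} shows that all $[T]$ are equal.

\smallskip
{\it Case 2.} The number of ones weakly decreases from site to site. Then the shapes are strings of $\up$ and $\dn$, and removable dominos correspond to adjacent opposite symbols. Let $m$ be the number of cups. Since the shapes are not small, $m\geq2$.

Consider the exceptional shape $\dn^{m-1}\up\dn\up^{m+s-1}$. The first ray ends in a $\up$ preceded by equally many $\up$ and $\dn$, so the rays occupy the last $s$ places. The symbol just before them is $\up$, because $2m\geq m+2$. For the other exceptional shape, the rays occupy the first $s$ places and are followed by $\up$. All tableaux in $\mathcal C$ have the same rays and are determined by their shapes. Hence $\mathcal C$ contains at most one exceptional tableau, and in it no $\dn$ is adjacent to a ray.

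Choose a cup $e$ with an end adjacent to a ray. The tableaux in which this end is $\dn$ are not exceptional, and they have a removable domino between this end and the ray. By Proposition \ref{prop:flip}, they share one class $K=[T]$.

No cup encloses $e$, so there is an innermost cup $f\neq e$. Its ends are adjacent, and every tableau in $\mathcal C$ has a removable domino there. Given any remaining non-exceptional $T$, flip $e$ and apply Proposition \ref{prop:flip} to this domino. We obtain $[T]=K$.

Finally, let $T$ be exceptional and let $p$ be a removable domino at $i$. If sites $i$ and $i+1$ lie on two different cups, flip both. Otherwise flip a cup which meets neither site. The resulting tableau $\tilde T$ is not exceptional and still has a removable domino at $i$. Hence $[T,p]=[\tilde T]=K$.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

\subsection{Flips and Reverse Insertion}

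\begin{proof}[Proof of Proposition \ref{prop:flip}]
By the inductive hypothesis, it is enough to show that the two reverse insertions eject the same letter and leave tableaux $T'\approx\tilde T'$.

Extend $T$ and $\tilde T$ by a last step removing $p$ and $\tilde p$. The resulting walks $\gamma$ and $\tilde\gamma$ are parallel, so they differ by flipping strands, none of which is a ray. A loop of $\gamma$ is either a loop of $T$ or a cup of $T$ with ends $i$ and $i+1$, closed up by the last step. In neither case is it flipped. Thus $\gamma\approx\tilde\gamma$.

We show that this relation survives each step of reverse insertion. Let $\pi=(\alpha,\rho,\beta)$ be the current peak and $\pi'$ its replacement, and regard both as walks in their own right. We claim:

\begin{quote}
The paths of $\pi$ and of $\pi'$ pair up the single sites of $\alpha$ and $\beta$ in the same way. Flipping some paths of $\pi$ changes its replacement by flipping the corresponding paths of $\pi'$, and does not affect whether a letter is ejected or with which sign.
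\end{quote}

This suffices. The first assertion identifies the cups of the whole walk before and after the replacement. A cup of the whole walk meets $\pi$ only in paths, so the second assertion shows that flipping cups commutes with the replacement.

\smallskip
{\it Case 1.} The two steps of $\pi$ are at different indices. Then neither $\pi$ nor $\pi'$ has a loop. Since distinct removable dominos commute, as do distinct addable ones, the formula $\alpha+\beta=\nu+\rho$ gives a bijection between the walks parallel to $\pi$ and those parallel to $\pi'$. This bijection preserves the first and last partitions. So the same sets of single sites of $\alpha$ and $\beta$ can be flipped in both walks. The minimal non-empty such sets are the pairs of ends of paths, and the claim follows.

\smallskip
{\it Case 2.} Both steps are at $k$, and $\rho$ reads $\emp\fu$ on sites $k$ and $k+1$. Each of $\alpha$ and $\beta$ reads $\up\dn$ or $\dn\up$ there. In all four cases $\nu$ reads $\fu\emp$; when $\alpha=\beta$, the relevant run has length two. Both $\pi$ and $\pi'$ join these two sites to each other in $\alpha$, and to each other in $\beta$. The claim is immediate.

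\smallskip
{\it Case 3.} Both steps are at $k$, and $\rho$ does not read $\emp\fu$ there. By \eqref{eq:table}, $\alpha=\beta$, and $\pi$ joins every single site of $\alpha$ to the same site of $\beta$. Suppose that $\rho/\alpha$ is horizontal; the vertical case is its mirror image. Then $\alpha$ reads $y\,\emp$ or $\fu\emp$ on sites $k$ and $k+1$. The domino remains horizontal when paths are flipped, since in the second event its edge lies on a loop of $\pi$.

The run of sites $\emp$ beginning at $k+1$ is also unaffected by flips. If it is infinite, a positive letter is ejected. Otherwise it ends at some site $j$, and $\alpha$ reads $\emp\,y'$ or $\emp\fu$ on sites $j$ and $j+1$, with $y'$ single. Removing the horizontal domino at $j$ gives $y'\emp$ or $\up\dn$, respectively. So $\pi'$ also joins every single site of $\alpha$ to the same site of $\beta$. It has a loop only in the second event, and the symbols $\up\dn$ on that loop do not depend on the flips. This proves the claim.
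\end{proof}

\subsection{Removable Dominos}

\begin{proof}[Proof of Proposition \ref{prop:shapes}]
Let $\lambda=(x_q)$ be the shape of $T$. Call two of its removable dominos $p$ and $q$ \emph{linked} if $[T,p]=[T,q]$. We begin with the following observation, in which $a<b<c$.

\begin{quote}
$(*)$ If some tableau of shape $\lambda$ ends with the centers $b,a,c$, in this order, then $c$ is linked to $a$ or to $b$. If one ends with $b,c,a$, then $a$ is linked to $c$ or to $b$.
\end{quote}

For the first statement, take a word $w$ with this right tableau and with left tableau $T$. By Fact \ref{fact:descent}, $w(n-1)$ is smaller than both its neighbors. A Knuth relation gives a word $v$ in which $v(n-1)$ is larger than both its neighbors, and $T_1(v)=T$ by Fact \ref{fact:knuth}. The first $n-3$ letters are unchanged, so the last three dominos of $T_2(v)$ fill the same skew shape as before. Their centers are again $a,b,c$ in some order, because a domino with center $p$ adds $(t-t^{-1})t^p$ to $\sum_q x_qt^q$. By Fact \ref{fact:descent}, the middle one is $c$, so the last is $a$ or $b$. The second statement is proved in the same way.

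Suppose that $a<c$ are removable, and that some $b$ between them is removable once both are gone. Then both halves of $(*)$ apply. Either $a$ and $c$ are linked directly or both are linked to $b$, so they are linked in any event. We use this and $(*)$ to describe a pair $a<c$ which is not linked.

\smallskip
{\it Distant pairs.} Let $c>a+1$. After both dominos are removed, there is a $0$ at $a+1$, a $1$ at $c-1$, and no pattern $0\epsilon1$ centered strictly between $a$ and $c$. So the $0$ propagates to the right and the $1$ to the left in steps of two, and the positions $a,\ldots,c$ read $1010\cdots10$. Restoring the dominos gives
\begin{equation}\label{eq:distant}
x_{a-1}\cdots x_{c+1}=0\;11\,(10)^l\,00\;1\qquad\text{for some } l\geq0.
\end{equation}
Here $a$ is vertical and $c$ is horizontal.

\smallskip
{\it Close pairs.} Let $c=a+1$, so that $x_{a-1}\cdots x_{a+2}=0011$. If $x_{a-2}=0$, a tableau of shape $\lambda$ can end with $a,a-1,a+1$. Since $a-1$ is not removable from $\lambda$, $(*)$ would link $a+1$ to $a$. Hence $x_{a-2}=1$, and symmetrically $x_{a+3}=0$. Moreover, $0011$ cannot consist of two sites, or Proposition \ref{prop:flip} with $\tilde T=T$ would link the pair. Therefore
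\begin{equation}\label{eq:close}
x_{a-2}\cdots x_{a+3}=10\;01\;10,\qquad\text{forming the three sites } \up\dn\up.
\end{equation}
Here $a$ is horizontal and $c$ is vertical.

\smallskip
Now assume that the removable dominos of $\lambda$ are not all linked, and list them by their centers. Any two which are not consecutive in the list are linked. If there were four or more, this would link them all. So there are two or three, and each consecutive pair is unlinked.

Let $a$ be the first. By \eqref{eq:distant} or \eqref{eq:close}, $x_{a-1}=0$, and $x_a$ or $x_{a-2}$ equals $1$. As no pattern $0\epsilon1$ is centered to the left of $a$, the sequence up to position $a-1$ is $\cdots11(10)^k$ with $k\geq1$. Likewise, if $c$ is the last, the sequence from position $c+1$ onward is $(10)^j00\cdots$ with $j\geq1$.

If there are two removable dominos, then $\lambda$ is
$$(10)^k\,11\,(10)^l\,00\,(10)^j\qquad\text{or}\qquad(10)^k\,01\,(10)^j.$$
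In both cases the displayed pairs are sites. For the first, this holds because removing $j+k$ dominos leaves $11\,(10)^{j+k+l}\,00$, which must be the core. For the second, it holds by \eqref{eq:close}. Thus $\lambda$ is small.

If there are three, the middle one $b$ cannot be both horizontal and vertical, so one pair is distant and the other close. Suppose that the distant pair comes first. Then $x_{b-2}=1$ by \eqref{eq:close}, which forces $l=0$ in \eqref{eq:distant}. So $\lambda$ is
$$(10)^k\,1100\,1\,(10)^j=1\,(01)^k\,10\;01\,(10)^j,$$
which is $\dn^k\up\dn\up^j$ by \eqref{eq:close}. The other order gives the mirror image $\up^k\dn\up\dn^j$. Thus $\lambda$ is exceptional.
\end{proof}

\end{document}
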